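# Two walks that never agree: a short proof of the online Banaszczyk bound for Gaussian discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Chewi, Gerber, Rigollet and Turner on online Gaussian discrepancy. We run two Metropolis walks with steps $a,b\in\{-1,0,1\}$ and arrange that $a\ne b$ in every round. Then $a^2+ab+b^2=1$, so the two steps together define a unit vector in the plane. The proof covers every rank $r\ge2$ and improves the time per round from $O(mr)$ to $O(m+r)$. A further parity argument gives rank one, that is, ordinary signs.

## 1. The theorem and previous work

An oblivious adversary fixes vectors $v_1,\dots,v_T\in\mathbb R^m$ with $\|v_t\|_2\le1$. In round $t$ an algorithm sees $v_t$ and must output a unit vector $u_t\in S^{r-1}\subset\mathbb R^r$. The *Gaussian discrepancy* of the output is

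$$
D(u_1,\dots,u_T)=\max_{t\le T}\ \mathbb E_g\Big\|\sum_{s\le t}g_sv_s\Big\|_\infty,
\qquad g\sim N(0,\Sigma),\quad \Sigma_{ij}=\langle u_i,u_j\rangle .
$$

The expectation is over $g$ only, with the output held fixed.

The main theorem of Chewi, Gerber, Rigollet and Turner [CGRT] is the *online Banaszczyk bound for Gaussian discrepancy*. It says that for every $r\ge2$, a randomized online algorithm achieves $D=O(\sqrt{\log(mT/\delta)})$ with probability at least $1-\delta$, in time $O(mr)$ per round. We prove it in the following form.

**Theorem 1.** For every $r\ge2$ there is a randomized online algorithm that outputs $u_1,\dots,u_T\in S^{r-1}$ in time $O(m+r)$ per round and has the following property. For every fixed input and every $\delta\in(0,1)$, with probability at least $1-\delta$,

$$
D(u_1,\dots,u_T)\le4\sqrt{2\ln(6mT/\delta)} .
$$

The algorithm does not need to know $T$ or $\delta$. As in earlier work, real arithmetic, exponentials, and uniform and normal samples have unit cost.

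### Previous work

For signs ($r=1$), Alweiss, Liu and Sawhney [ALS] obtained the bound $O(\log(mT/\delta))$ in linear time. Liu, Sah and Sawhney [LSS] introduced the idea of keeping the running sum exactly Gaussian. They showed that this is possible with steps in $\{-1,0,1\}$ and impossible with steps in $\{-1,1\}$. The proof in [CGRT] avoids this obstruction by constructing a Markov chain on $\mathbb R^r$ with unit steps and a Gaussian stationary law.

Kulkarni, Reis and Rothvoss [KRR] later obtained the optimal bound $O(\sqrt{\log T})$ for signs, in exponential time. In 2026, Aden-Ali [AA] achieved it in time $O(m)$ per round, by coupling three Metropolis walks so that their steps always sum to $\pm1$. This implies the theorem of [CGRT] and is the simplest previous proof we know. Its main technical step is a three-way coupling lemma, which is also used by Altschuler and Tikhomirov [AT].

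### What is new

We take the Gaussian invariant from [LSS] and the Metropolis rule from [MRRTT]. From [AA] we take the idea of coupling several Metropolis walks, and the estimate in (1) below. The use of $U$ together with $1-U$ is the classical antithetic-variable trick. Everything we need is proved here.

The new observation is that neither a special chain on $\mathbb R^r$ nor the three-way coupling is needed. Three simple facts replace them.

1. A Metropolis step can be made by tossing a fair coin between two *distinct* options.
2. Two such choices can always be made to disagree.
3. Two distinct elements of $\{-1,0,1\}$ are the coordinates of a unit vector in a basis of unit vectors at $60^\circ$.

Section 2 is the whole proof of Theorem 1. Section 3 extends the method to signs, and Section 4 compares the proofs.

## 2. Proof of Theorem 1

Let $\varphi$ be the density of $N(0,I_m)$, and fix $v\in\mathbb R^m$ with $\|v\|_2\le1$. For $x\in\mathbb R^m$ and $U\in[0,1]$, define the *menu* $M_v(x,U)=\{a^+,a^-\}$ by

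$$
a^+=\begin{cases}1&\text{if }\ U\varphi(x)\le\varphi(x+v),\\0&\text{otherwise,}\end{cases}
\qquad
a^-=\begin{cases}-1&\text{if }\ (1-U)\varphi(x)\le\varphi(x-v),\\0&\text{otherwise.}\end{cases}
$$

**Lemma 2.**

(i) Every menu has two distinct elements.

(ii) Let $X\sim N(0,I_m)$ and $U\sim\mathrm{Unif}[0,1]$ be independent. Given $(X,U)$, let $a$ be uniform on $M_v(X,U)$. Then $X+av\sim N(0,I_m)$.

*Proof.* (i) If $a^+=a^-$, then both tests fail. Adding the two resulting inequalities gives $\varphi(x)>\varphi(x+v)+\varphi(x-v)$. This is impossible, because

$$
\frac{\varphi(x+v)+\varphi(x-v)}{\varphi(x)}=2e^{-\|v\|_2^2/2}\cosh\langle x,v\rangle\ge\frac2{\sqrt e}>1. \tag{1}
$$

(ii) Put $h(x,y)=\frac12\min\{\varphi(x),\varphi(y)\}$. Both $U$ and $1-U$ are uniform, so

$$
\Pr(a=\pm1\mid X=x)=h(x,x\pm v)/\varphi(x).
$$

The density of $X+av$ at $x$ is therefore

$$
\big[\varphi(x)-h(x,x+v)-h(x,x-v)\big]+h(x-v,x)+h(x+v,x).
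$$

This equals $\varphi(x)$, since $h$ is symmetric. ∎

**The algorithm.** Let $e=(1,0,\dots,0)$ and $f=(\frac12,\frac{\sqrt3}2,0,\dots,0)$ in $\mathbb R^r$. These are unit vectors with $\langle e,f\rangle=\frac12$. Draw $X_0\sim N(0,I_m)$ and set $Y_0=X_0$. In round $t$:

1. Draw a fresh $U\sim\mathrm{Unif}[0,1]$. Form the menus $A=M_{v_t}(X_{t-1},U)$ and $B=M_{v_t}(Y_{t-1},U)$.
2. Order each menu. If they intersect, pick a common element and put it first in $A$ and second in $B$. Otherwise use any order.
3. Toss a fair coin. On heads let $(a_t,b_t)$ be the first entries of $A$ and $B$. On tails take the second entries.
4. Set $X_t=X_{t-1}+a_tv_t$ and $Y_t=Y_{t-1}+b_tv_t$. Output $u_t=a_te+b_tf$.

Since $\varphi(x\pm v)/\varphi(x)=\exp(\mp\langle x,v\rangle-\|v\|_2^2/2)$, a round takes $O(m)$ operations, plus $O(r)$ to write the output.

**The output is a unit vector.** Each menu has two distinct entries. After step 2, the first entries of $A$ and $B$ therefore differ, and so do the second entries. Thus $a_t\ne b_t$. Since $c^3=c$ for $c\in\{-1,0,1\}$,

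$$
\|u_t\|_2^2=a_t^2+a_tb_t+b_t^2=\frac{a_t^3-b_t^3}{a_t-b_t}=1 .
$$

**The walks stay small.** Given everything before the coin toss, $a_t$ is uniform on $A$ and $b_t$ is uniform on $B$. The vector $v_t$ is fixed in advance, so Lemma 2(ii) and induction show that each $X_t$ and each $Y_t$ has law $N(0,I_m)$.

The vectors $X_0=Y_0,\ X_1,Y_1,\dots,X_T,Y_T$ have at most $3mT$ coordinates in all. Put $\lambda=\sqrt{2\ln(6mT/\delta)}$. By the union bound, all these coordinates lie in $[-\lambda,\lambda]$, except with probability at most $3mT\cdot2e^{-\lambda^2/2}=\delta$.

**The discrepancy is small.** Fix a run in which all these coordinates lie in $[-\lambda,\lambda]$. Let $\xi\sim N(0,I_r)$ and $g_s=\langle u_s,\xi\rangle$, so that $g\sim N(0,\Sigma)$. Telescoping gives

$$
\sum_{s\le t}g_sv_s=\langle e,\xi\rangle\,(X_t-X_0)+\langle f,\xi\rangle\,(Y_t-Y_0).
$$

Both $\langle e,\xi\rangle$ and $\langle f,\xi\rangle$ are standard normal, so each has mean absolute value at most $1$. Hence, for every $t\le T$,

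$$
\mathbb E_g\Big\|\sum_{s\le t}g_sv_s\Big\|_\infty\le\|X_t-X_0\|_\infty+\|Y_t-Y_0\|_\infty\le4\lambda .
$$

This proves Theorem 1. ∎

## 3. Extension to signs

This section is not needed for Theorem 1. It shows that the same idea gives the theorem of [AA], with four Gaussian summands in place of three.

**Theorem 3.** There is a randomized online algorithm that outputs signs $\varepsilon_t\in\{-1,1\}$ in time $O(m)$ per round, such that every prefix sum $\sum_{s\le t}\varepsilon_sv_s$ is a sum of four random vectors, each with law $N(0,I_m)$. In particular, with probability at least $1-\delta$,

$$
\max_{t\le T}\Big\|\sum_{s\le t}\varepsilon_sv_s\Big\|_\infty\le4\sqrt{2\ln(8mT/\delta)} .
$$

*Proof.* Draw $G\sim N(0,I_m)$ and start four walks $X^1,X^2,X^3,X^4$ at $G,-G,G,-G$. In round $t$, apply steps 1–3 to the pair $(X^1,X^2)$ and to the pair $(X^3,X^4)$. This gives proposed steps $c_1\ne c_2$ and $c_3\ne c_4$. Each of the values $-1,0,1$ therefore occurs at most twice among the $c_j$.

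Choose $S$ uniformly among the subsets of $\{1,2,3,4\}$ for which $\sum_{j\in S}c_j$ is odd. Such subsets exist because some $c_j$ is nonzero. Add $c_jv_t$ to $X^j$ for each $j\in S$, leave the other walks in place, and output

$$
\varepsilon_t=\sum_{j\in S}c_j .
$$

This number is odd and lies in $[-2,2]$, so it is a sign. By construction, $\sum_{s\le t}\varepsilon_sv_s=\sum_{j=1}^4X^j_t$.

It remains to check the law of each walk. Fix $j$, and condition on everything before the choice of $S$. At least two proposed steps are nonzero, so there is $k\ne j$ with $c_k\ne0$. For each subset of the three indices other than $k$, exactly one of the choices "include $k$" and "omit $k$" makes the sum odd. Thus $S\setminus\{k\}$ is a uniform subset of those three indices, and $j\in S$ with conditional probability $\frac12$.

The event $j\in S$ is therefore independent of $(X^j_{t-1},c_j)$. So the law of $X^j_t$ is the equal mixture of the laws of $X^j_{t-1}$ and $X^j_{t-1}+c_jv_t$. Both are $N(0,I_m)$, by induction and Lemma 2(ii). A union bound over $4mT$ standard normal coordinates gives the last assertion. ∎

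## 4. Comparison with the earlier proofs

**The proof in [CGRT]** has five steps:

1. Define a kernel on $\mathbb R^r$ in three radial regimes, using intersections of spheres.
2. Prove a calculus lemma on $\chi$ densities to show that the kernel is well defined.
3. Verify stationarity in polar coordinates.
4. Lift the chain to $m\times r$ matrices by orthogonal decomposition, rescaling the variance in each round.
5. Apply Gaussian concentration and treat small and large $r$ separately.

Specializing that proof to $r=2$ would shorten the last step but leave the first four. Section 2 uses none of the five. The chain of [CGRT] also yields a separate theorem, on online vector discrepancy with constant $1+\varepsilon$, which we do not address.

**The proof in [AA]** shares with ours the stationarity calculation and estimate (1). It then couples three laws on $\{-1,0,1\}$, described by six real parameters. To do so it computes the probability that all three walks move, and proves that a system of linear inequalities in three unknowns is feasible. It then rounds a solution by a dependent sampling scheme and checks the marginals across two branches.

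For Theorem 1, that whole construction is replaced by one instruction: put a common element first in one menu and second in the other. The marginals are then correct because the coin is fair. For signs, the only addition is a uniformly random subset with odd sum, at the price of one more Gaussian summand than in [AA].
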